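\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\mc}{{\mathbb C}}
\newcommand{\mt}{{\mathbb T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\bm}{\mathbf m}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Decomposability of trace class perturbations]{On the decomposability of trace class perturbations of normal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the decomposable trace class perturbations of a normal operator. We show that a rank-one perturbation of a diagonal operator can fail to be decomposable although neither it nor its adjoint has an eigenvalue, and that $\ell^1$ is the exact summability condition which prevents this. The proofs rest on the behaviour of the perturbation determinant inside the spectrum.
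\end{abstract}

\maketitle

\section{Introduction}

This paper asks how much of the spectral theorem survives when a normal operator $N$ is perturbed by an operator $K$ of finite rank or of trace class. The usual substitute for the spectral theorem is decomposability in the sense of Foias. When the spectrum of $N$ lies on a smooth curve, the decomposability of $T=N+K$ is well understood \cite{RR}. In general $T$ may have an analytic family of eigenvectors \cite{Stampfli}, and then it is not decomposable. This raises two questions. Are eigenvalues the only obstruction, at least for diagonal $N$ and $K$ of rank one? And which of the operators $T$ are decomposable? We answer both.

Our method is to regard the perturbation determinant as a function on the whole plane, including the spectrum of $N$. Decomposability then becomes a question about holomorphic functions that are small wherever the determinant is not. The zeroes of the determinant turn out to be decisive, and inside the spectrum they need not be eigenvalues.

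We describe the results for the model case
\begin{equation}\label{eq:model}
Ne_k=\lambda_ke_k,\qquad T=N+\langle\,\cdot\,,v\rangle u,\qquad u=\sum_k u_ke_k,\quad v=\sum_k v_ke_k,
\end{equation}
where $\{e_k\}$ is an orthonormal basis. Here the determinant is
\[
D(z)=1+\lim_{r\to0}\sum_{|\lambda_k-z|>r}\frac{u_k\overline{v_k}}{\lambda_k-z}.
\]

In Section \ref{sec:criterion} we prove that $T$ has Bishop's property $(\beta)$ if and only if, for holomorphic functions $\phi_n$ on a disc,
\begin{equation}\label{eq:intro}
\sum_{\lambda_k\in B}|\phi_n(\lambda_k)u_k|^2+\int_B|\phi_nD|\,dA\to0\quad\text{for all smaller concentric discs }B
\end{equation}
forces $\phi_n\to0$ locally uniformly. Applied to $T$ and $T^*$, this characterizes decomposability. The criterion is proved for every normal $N$ and every trace class $K$.

In Section \ref{sec:zeroes} we show that $T$ is decomposable whenever the zero set of $D$ has length zero. No summability beyond $u,v\in\ell^2$ is needed. We also show that if
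\begin{equation}\label{eq:l1}
\sum_k|u_k|<\infty,
\end{equation}
then it is enough that the set of eigenvalues of $T$ has length zero, whatever $v$ is. Both statements extend to trace class perturbations.

Earlier results for diagonal $N$ restrict both $u$ and $v$. Foias, Jung, Ko and Pearcy \cite{FJKP11} proved decomposability for $u,v\in\ell^{2/3}$ under additional spectral assumptions. Gallardo-Guti\'errez and Gonz\'alez-Do\~na \cite{GG23} treat finite rank perturbations under a much weaker two-sided condition, to which we return in Remark \ref{rem:conflict}. Putinar and Yakubovich \cite{PY} consider general normal operators and perturbations with some smoothness. For the related question of the existence of invariant subspaces, which is not our subject, see \cite{FJKP07,FX,GG22,GJWZ}. The papers on decomposability integrate the resolvent along curves that cross the spectrum. We use no such curves and rely instead on Tolsa's theorem on analytic capacity. This idea comes from the work of Brennan \cite{Brennan} and of Aleman, Richter and Sundberg \cite{ARS} on Thomson's theorem \cite{Thomson}.

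In Section \ref{sec:counter} we show that \eqref{eq:l1} cannot be weakened. For any positive sequence $(a_k)\in\ell^2\setminus\ell^1$ we construct an operator \eqref{eq:model} with $|u_k|$ and $|v_k|$ at most $a_k$ plus a summable sequence, such that $T$ and $T^*$ have no eigenvalues and neither has property $(\beta)$. In particular, the first question has a negative answer.

\section{Preliminaries}\label{sec:prelim}

Hilbert spaces are complex and separable, and operators are bounded. We write $\mathbf S_2$ for the Hilbert--Schmidt class with norm $\|\cdot\|_2$, $B(z,r)$ for an open disc, $dA$ for area measure and $\mt$ for the unit circle. \emph{Length} means one-dimensional Hausdorff measure. A \emph{continuum} is a compact connected set with more than one point.

An operator $T$ on $\cH$ is \emph{decomposable} if for every open cover $\mc=G_1\cup G_2$ there are closed invariant subspaces with $\cH=\cH_1+\cH_2$ and $\sigma(T|_{\cH_i})\subset G_i$. It has \emph{property $(\beta)$} if, for every open set $G$ and all holomorphic $h_n:G\to\cH$, locally uniform convergence $(T-z)h_n(z)\to0$ implies locally uniform convergence $h_n\to0$. It suffices to check this when $G$ is a disc. We use two standard facts \cite[Chapters 1 and 2]{LN}: normal operators have $(\beta)$, and $T$ is decomposable if and only if both $T$ and $T^*$ have $(\beta)$.

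For a measure $\nu$ on $\mc$ with values in a Hilbert space and finite variation $|\nu|$, put $\|\nu\|=|\nu|(\mc)$ and
\[
C_r\nu(z)=\int_{|\lambda-z|>r}\frac{d\nu(\lambda)}{\lambda-z},\qquad C_*\nu(z)=\sup_{r>0}\|C_r\nu(z)\|.
\]
For a disc $B$ of radius $\rho$, Fubini's theorem gives
\begin{equation}\label{eq:L1}
\int_BC_*\nu\,dA\le\int_B\int\frac{d|\nu|(\lambda)}{|\lambda-z|}\,dA(z)\le2\pi\rho\,\|\nu\|.
\end{equation}
In particular $C\nu=\lim_{r\to0}C_r\nu$ exists almost everywhere.

From now on $N$ is a normal operator on $\cH$ with spectral measure $E$, and
\[
T=N+UV^*,\qquad U,V:\cK\to\cH\ \text{Hilbert--Schmidt},
\]
for an auxiliary Hilbert space $\cK$. Every trace class perturbation of $N$ has this form. For Borel sets $\Delta$ and $x\in\cH$ define
\[
\bm(\Delta)=V^*E(\Delta)U\in\mathbf S_2(\cK),\qquad \nu_x(\Delta)=V^*E(\Delta)x\in\cK.
\]
The Cauchy--Schwarz inequality, applied to partitions of $\Delta$, shows that
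\begin{equation}\label{eq:var}
|\bm|(\Delta)\le\|E(\Delta)U\|_2\|E(\Delta)V\|_2,\qquad\|\nu_x\|\le\|V\|_2\|x\|.
\end{equation}
We put $M_r(z)=I+C_r\bm(z)$. Wherever $C_r\bm(z)$ converges in $\mathbf S_2$ as $r\to0$, we put
\[
M(z)=I+C\bm(z),\qquad D(z)={\det}_2M(z).
\]
Then $D(z)=0$ if and only if $M(z)$ is not invertible \cite{Simon}. If $\dim\cK<\infty$ we use the ordinary determinant, which has the same zeroes. Thus $D=M$ in the case of rank one.

\begin{lemma}\label{lem:identity}
Let $E(\{z\})=0$, and let $h,x\in\cH$ and $\xi\in\cK$ satisfy $(N-z)h=x-U\xi$. Then
\[
\lim_{r\to0}\big(C_r\nu_x(z)-M_r(z)\xi\big)=V^*h-\xi.
\]
\end{lemma}

\begin{proof}
Let $E_r=E(\{|\lambda-z|>r\})$. Applying $V^*(N-z)^{-1}E_r$ to the equation gives $V^*E_rh=C_r\nu_x(z)-C_r\bm(z)\xi$, and $E_rh\to h$.
\end{proof}

\begin{rem}\label{rem:reduce}
If $f_n=(T-z)h_n$ and $\Phi_n=V^*h_n$, then
\begin{equation}\label{eq:basic}
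(N-z)h_n(z)=f_n(z)-U\Phi_n(z).
\end{equation}
Since $N$ has $(\beta)$, the operator $T$ has $(\beta)$ as soon as $f_n\to0$ always implies $\Phi_n\to0$, both locally uniformly.
\end{rem}

\begin{rem}\label{rem:adjoint}
The operator $T^*=N^*+VU^*$ has the same form as $T$. Its measure is the adjoint of $\bm$, reflected in the real axis, and its function $M_r$ takes the value $M_r(z)^*$ at $\bar z$.
\end{rem}

\section{Some results on Cauchy transforms}\label{sec:cauchy}

The following known theorem is the only deep result we need.

\begin{thm}\label{thm:tolsa}
There is an absolute constant $A_0\ge1$ such that every continuum $\Gamma$ carries a positive measure $\tau=\tau_\Gamma$ with
\[
\tau(\Gamma)\ge\diam\Gamma,\qquad\tau(\overline B(z,r))\le A_0r,\qquad\tau\{C_*\nu>t\}\le A_0\|\nu\|/t
\]
for all $z\in\mc$, all $r,t>0$ and all complex measures $\nu$.
\end{thm}

Indeed, the analytic capacity of $\Gamma$ is at least $\frac14\diam\Gamma$. By \cite{Tolsa03} it is comparable to the largest mass of a measure on $\Gamma$ with linear growth and $L^2$-bounded Cauchy transform. For such measures the weak type estimate is proved in \cite{NTV}; see also \cite[Chapter 2]{Tolsa14}. Note that $\tau$ vanishes on sets of length zero.

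\begin{lemma}\label{lem:vector}
Let $A=5A_0$. For every Hilbert space valued measure $\nu$ of finite variation and every $t>0$,
\[
\tau\{C_*\nu>t\}\le\frac{A\|\nu\|}t,\qquad
\tau\Big\{z:\sup_{r>0}\frac{|\nu|(\overline B(z,r))}r>t\Big\}\le\frac{A\|\nu\|}t.
\]
\end{lemma}

\begin{proof}
The second estimate follows from the $5r$-covering lemma and the linear growth of $\tau$. For the first we use the Marcinkiewicz--Zygmund argument. By monotone convergence we may assume that the Hilbert space has finite dimension. Let $g$ be a standard complex Gaussian vector and $\nu^g=\langle\nu,g\rangle$, so that $\mathbb E\|\nu^g\|\le\|\nu\|$. If $C_*\nu(z)>t$, then $\|C_r\nu(z)\|>t$ for some $r$, and hence $C_*\nu^g(z)>t$ with probability at least $e^{-1}$. Therefore
\[
e^{-1}\tau\{C_*\nu>t\}\le\mathbb E\,\tau\{C_*\nu^g>t\}\le A_0\|\nu\|/t.\qedhere
\]
\end{proof}

\begin{definition}
A point $\zeta\in\mc$ is \emph{regular} if
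\[
\lim_{r\to0}\frac{|\bm|(\overline B(\zeta,r))}r=0\qquad\text{and}\qquad\liminf_{r\to0}\|M_r(\zeta)^{-1}\|<\infty,
\]
where the norm is $\infty$ if the inverse does not exist. The set of all other points is denoted by $\Sigma$.
\end{definition}

Near a regular point, $M$ is bounded below on a fixed portion of every continuum that is not too small. The scalar version of this observation is modelled on \cite{ARS}.

\begin{lemma}\label{lem:regular}
Let $\zeta$ be regular. There are $L>0$ and arbitrarily small $r>0$ with the following property. If $\Gamma\subset\overline B(\zeta,r/2)$ is a continuum with $\diam\Gamma\ge r/4$, then the set of $z\in\Gamma$ for which
\[
\|M_\eps(z)\xi\|\ge\frac{\|\xi\|}{2L}\qquad\text{for all }\xi\in\cK,\ 0<\eps<r/2,
\]
has $\tau_\Gamma$-measure at least $r/8$.
\end{lemma}

\begin{proof}
Choose $L>\liminf\|M_r(\zeta)^{-1}\|$ and put $\eta=1/(32AL)$. We have
\[
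r\int_{|\lambda-\zeta|>r}\frac{d|\bm|(\lambda)}{|\lambda-\zeta|^2}\le2r\int_r^\infty\frac{|\bm|(\overline B(\zeta,t))}{t^3}\,dt\to0\qquad(r\to0).
\]
So there are arbitrarily small $r$ for which this quantity is at most $\eta$, $\|M_r(\zeta)^{-1}\|\le L$, and the restriction $\bm_r$ of $\bm$ to $\overline B(\zeta,r)$ satisfies $\|\bm_r\|\le\eta r$. For $|z-\zeta|\le r/2$ and $\eps<r/2$,
\[
M_\eps(z)-M_r(\zeta)=C_\eps\bm_r(z)+\int_{|\lambda-\zeta|>r}\frac{(z-\zeta)\,d\bm(\lambda)}{(\lambda-z)(\lambda-\zeta)}.
\]
The integral has norm at most $\eta\le1/(4L)$. By Lemma \ref{lem:vector}, $C_*\bm_r\le1/(4L)$ outside a set of $\tau_\Gamma$-measure at most $4AL\eta r=r/8$. Outside this set $\|M_\eps(z)-M_r(\zeta)\|\le1/(2L)$. Since $\tau_\Gamma(\Gamma)\ge r/4$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:pv}
Suppose that $\bm$ is carried by a Borel set $Y$ of length zero, and let $\Gamma$ be a continuum. Then for $\tau_\Gamma$-almost every $z$ the limit $M(z)$ exists and $|\bm|(\overline B(z,r))=o(r)$.
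\end{lemma}

\begin{proof}
Write $\bm=\bm'+\bm''$, where $\bm'$ is the restriction of $\bm$ to a compact subset of $Y$ and $\|\bm''\|$ is as small as we like. For $z\notin Y$, the oscillation of $C_r\bm(z)$ as $r\to0$ is at most $2C_*\bm''(z)$, and the upper limit of $|\bm|(\overline B(z,r))/r$ is at most $\sup_r|\bm''|(\overline B(z,r))/r$. Now use Lemma \ref{lem:vector} and $\tau_\Gamma(Y)=0$.
\end{proof}

\section{A criterion for Bishop's property}\label{sec:criterion}

Let $B=B(z_0,\rho)$, and let $F(z)=\sum_jF_j(z-z_0)^j$ be an $\cH$-valued function holomorphic near $\overline B$. We substitute $N$ for $z$ by setting
\[
\Theta_BF=\sum_{j\ge0}(N-z_0)^jE(B)F_j .
\]
The series telescopes to zero if $F(z)=(N-z)h(z)$ with $h$ holomorphic near $\overline B$.

\begin{definition}
A sequence of holomorphic functions $\Phi_n:B_0\to\cK$ on a disc $B_0$ is \emph{negligible} if, for every smaller concentric disc $B$,
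\[
\|\Theta_B(U\Phi_n)\|+\int_B\|M(z)\Phi_n(z)\|\,dA(z)\to0 .
\]
\end{definition}

For $T=N+\langle\cdot,v\rangle u$ we have $\Theta_B(\phi u)=\phi(N)E(B)u$. So in this case $(\phi_n)$ is negligible if and only if, for all these discs,
\begin{equation}\label{eq:negl}
\int_B|\phi_n|^2\,d\mu_u+\int_B|\phi_nD|\,dA\to0,\qquad\mu_u=\langle E(\cdot)u,u\rangle .
\end{equation}
For diagonal $N$ this is \eqref{eq:intro}.

\begin{thm}\label{thm:criterion}
The operator $T$ has property $(\beta)$ if and only if every negligible sequence, on every disc, tends to zero locally uniformly. Consequently, $T$ is decomposable if and only if this holds for the data $(N,U,V)$ and for the data $(N^*,V,U)$.
\end{thm}

\begin{proof}
Assume the condition on negligible sequences. Let $h_n$ be holomorphic on a disc $B_0$, with $f_n=(T-z)h_n\to0$ locally uniformly, and put $\Phi_n=V^*h_n$. Let $B=B(z_0,\rho)$ be a smaller concentric disc, and let $f_{n,j}$ be the Taylor coefficients of $f_n$ at $z_0$. By Cauchy's estimates $s_n=\sum_j\rho^j\|f_{n,j}\|\to0$. Equation \eqref{eq:basic} gives
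\[
\|\Theta_B(U\Phi_n)\|=\|\Theta_Bf_n\|\le s_n .
\]
By Lemma \ref{lem:identity}, for almost every $z\in B$,
\[
\|M(z)\Phi_n(z)\|\le C_*\nu_{f_n(z)}(z)\le\sum_j\rho^j\,C_*\nu_{f_{n,j}}(z).
\]
By \eqref{eq:L1} and \eqref{eq:var}, the integral of the right hand side over $B$ is at most $2\pi\rho\|V\|_2s_n$. Hence $(\Phi_n)$ is negligible, so it tends to zero, and $T$ has $(\beta)$ by Remark \ref{rem:reduce}.

Conversely, assume that $T$ has $(\beta)$, and let $(\Phi_n)$ be negligible on $B_0$. Fix $B$ as above. Put $F_n=U\Phi_n=\sum_jF_{n,j}(z-z_0)^j$ and $x_n=\Theta_BF_n$, so that $x_n\to0$. Define a holomorphic function on $B$ by
\[
h_n(z)=\sum_{j\ge1}\sum_{i=0}^{j-1}(N-z_0)^i(z-z_0)^{j-1-i}E(B)F_{n,j}-(N-z)^{-1}E(\mc\setminus B)F_n(z).
\]
Then $(N-z)h_n(z)=x_n-U\Phi_n(z)$. By Lemma \ref{lem:identity}, the holomorphic function $\Psi_n=V^*h_n-\Phi_n$ satisfies
\[
\Psi_n=C\nu_{x_n}-M\Phi_n\qquad\text{almost everywhere in }B .
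\]
So $\Psi_n\to0$ in $L^1(B)$, and therefore locally uniformly. It follows that
\[
(T-z)h_n(z)=x_n+U\Psi_n(z)\to0
\]
locally uniformly in $B$. Property $(\beta)$ gives $h_n\to0$, and so $\Phi_n=V^*h_n-\Psi_n\to0$ locally uniformly in $B$.
\end{proof}

As a first application, decomposability can fail only if the determinant is extremely small. We use a theorem of Domar \cite{Domar}: if $F:B\to[0,\infty]$ is measurable and $\int_B(\log^+F)^p\,dA<\infty$ for some $p>1$, then the subharmonic functions below $F$ are locally uniformly bounded above.

\begin{cor}\label{cor:domar}
Let $T=N+\langle\cdot,v\rangle u$. If $\log^+\log^+|1/D|\in L^p_{loc}(\mc)$ for some $p>1$, then $T$ is decomposable.
\end{cor}

\begin{proof}
Let $(\phi_n)$ be negligible, and let $B$ be a smaller concentric disc. Every subsequence has a further subsequence along which $\int_B|\phi_nD|\,dA\le4^{-n}$, after relabelling. Then $g=\sum_n2^n|\phi_nD|$ is integrable on $B$, and $\log|2^n\phi_n|\le\log^+g+\log^+|1/D|$ almost everywhere. We set the majorant equal to $\infty$ on the exceptional set. By Domar's theorem the functions $2^n\phi_n$ are locally bounded in $B$. Hence $\phi_n\to0$ locally uniformly. The same argument applies to $T^*$.
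\end{proof}

\section{Decomposability and the zeroes of the determinant}\label{sec:zeroes}

We now give sufficient conditions that involve no rate of vanishing.

\begin{thm}\label{thm:continuum}
If $\Sigma$ contains no continuum, then $T$ is decomposable.
\end{thm}

\begin{proof}
By Remark \ref{rem:adjoint}, the set $\Sigma$ for $T^*$ is the reflection of the set $\Sigma$ for $T$. So it suffices to show that $\Sigma$ contains a continuum if $T$ fails to have $(\beta)$.

In that case, by Remark \ref{rem:reduce}, there are holomorphic functions $h_n$ on a disc $B_0$ such that $f_n=(T-z)h_n\to0$ locally uniformly, while $\Phi_n=V^*h_n$ does not. After passing to a subsequence, we find $c>0$, concentric closed discs $B_1\subsetneq B_2\subset B_0$, and points $z_n\in B_1$ with $\|\Phi_n(z_n)\|>c$. By the maximum principle, the component of $\{\|\Phi_n\|>c\}$ containing $z_n$ meets $\partial B_2$. Hence there is a path $\Gamma_n\subset B_2$ from $z_n$ to $\partial B_2$ on which $\|\Phi_n\|>c$. Along a further subsequence, $\Gamma_n$ converges in the Hausdorff metric to a continuum $\Gamma\subset B_2$. We claim that $\Gamma\subset\Sigma$.

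Suppose that $\zeta\in\Gamma$ is regular. Take $L$ and $r$ from Lemma \ref{lem:regular}, with $r<\diam\Gamma$ and $\overline B(\zeta,r)\subset B_0$. For large $n$ the path $\Gamma_n$ meets $B(\zeta,r/4)$ and leaves $\overline B(\zeta,r/2)$. It therefore contains a continuum $\Gamma_n'\subset\overline B(\zeta,r/2)$ of diameter at least $r/4$. Let $\tau_n=\tau_{\Gamma_n'}$. Let $f_{n,j}$ be the Taylor coefficients of $f_n$ at $\zeta$, so that
\[
\|f_{n,j}\|\le\delta_nr^{-j},\qquad\delta_n=\max_{\overline B(\zeta,r)}\|f_n\|\to0 .
\]
By \eqref{eq:basic} and Lemma \ref{lem:identity}, for all but countably many $z\in\Gamma_n'$,
\[
\limsup_{\eps\to0}\|M_\eps(z)\Phi_n(z)\|\le\sum_{j\ge0}(r/2)^j\,C_*\nu_{f_{n,j}}(z).
\]
By Lemma \ref{lem:regular}, the left hand side is at least $c/(2L)$ on a set of $\tau_n$-measure at least $r/8$. Where the sum is at least $c/(2L)$, one of its terms satisfies
\[
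(r/2)^j\,C_*\nu_{f_{n,j}}(z)>\frac c{10L}\Big(\frac34\Big)^j .
\]
Lemma \ref{lem:vector} and \eqref{eq:var} now give
\[
\frac r8\le\frac{10AL}c\,\|V\|_2\,\delta_n\sum_{j\ge0}\Big(\frac23\Big)^j .
\]
This is false for large $n$, which proves the claim.
\end{proof}

For diagonal operators the result takes a simpler form.

\begin{thm}\label{thm:zeroes}
Let $N$ be diagonal or, more generally, let $E$ be carried by a set of length zero. If the zero set of $D$ has length zero, then $T$ is decomposable.
\end{thm}

\begin{proof}
Suppose that $\Sigma$ contains a continuum $\Gamma$. By Lemma \ref{lem:pv}, at $\tau_\Gamma$-almost every $z\in\Gamma$ the limit $M(z)$ exists and $|\bm|(\overline B(z,r))=o(r)$. As $z$ is not regular, $M(z)$ is not invertible. So the zero set of $D$ has positive $\tau_\Gamma$-measure, which is impossible for a set of length zero. Theorem \ref{thm:continuum} completes the proof.
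\end{proof}

A summability condition on one factor allows us to replace zeroes by eigenvalues. The elementary use of $\ell^1$ in the proof is taken from Fang and Xia \cite{FX}.

\begin{thm}\label{thm:l1}
Let $Ne_k=\lambda_ke_k$ for an orthonormal basis $\{e_k\}$, and suppose that $\sum_k\|U^*e_k\|<\infty$. If the point spectrum $\sigma_p(T)$ has length zero, in particular if it is countable, then $T$ is decomposable.
\end{thm}

For $T=N+\sum_{i=1}^m\langle\cdot,v^{(i)}\rangle u^{(i)}$ the hypothesis says that the coefficients of each $u^{(i)}$ are summable. The vectors $v^{(i)}$ are arbitrary.

\begin{proof}
Put $\alpha_k=\|U^*e_k\|$. Let $X$ consist of the points $\lambda_k$ and of all other $z$ with $\sum_k\alpha_k^2|\lambda_k-z|^{-2}=\infty$. The real intervals $|t-\Re\lambda_k|\le\alpha_k$ have summable lengths, and the integral of $\alpha_k^2|t-\Re\lambda_k|^{-2}$ over the complement of the $k$-th interval is $2\alpha_k$. Hence $\sum_k\alpha_k^2|t-\Re\lambda_k|^{-2}<\infty$ for almost every real $t$. So the projection of $X$ on the real axis has measure zero. The same holds for the imaginary axis.

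Let $z\notin X$. Then $W=(N-z)^{-1}U$ is Hilbert--Schmidt, and by \eqref{eq:var}
\[
|\bm|(\overline B(z,r))\le r\,\|E(\overline B(z,r))W\|_2\,\|V\|_2=o(r).
\]
Moreover $M_r(z)\to I+V^*W$ in norm. If the limit is not invertible, there is $\xi\ne0$ with $V^*W\xi=-\xi$. Then $W\xi\neq0$ and $(T-z)W\xi=0$. We conclude that $\Sigma\subset X\cup\sigma_p(T)$, so both coordinate projections of $\Sigma$ have measure zero. One of the two projections of a continuum is an interval of positive length. Thus Theorem \ref{thm:continuum} applies.
\end{proof}

\section{A counterexample}\label{sec:counter}

We now show that the summability condition in Theorem \ref{thm:l1} is optimal, and that zeroes cannot be replaced by eigenvalues in Theorem \ref{thm:zeroes}.

\begin{thm}\label{thm:counter}
Let $a_k>0$ satisfy $\sum_ka_k^2<\infty$ and $\sum_ka_k=\infty$. There is an operator $T$ of the form \eqref{eq:model}, with distinct $\lambda_k$ and nonzero $u_k,v_k$, such that
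\begin{enumerate}
\item[(i)] $|u_k|,|v_k|\le a_k+d_k$ for a summable sequence $(d_k)$;
\item[(ii)] $\sigma(T)=\mt$, and neither $T$ nor $T^*$ has an eigenvalue;
\item[(iii)] neither $T$ nor $T^*$ has property $(\beta)$.
\end{enumerate}
In particular $T$ is not decomposable. For $a_k=1/k$, the vectors $u$ and $v$ belong to $\ell^p$ for every $p>1$.
\end{thm}

\begin{rem}\label{rem:conflict}
We must point out a conflict with the literature. As we recall it, the main theorem of \cite{GG23} asserts decomposability when the point spectra of $T$ and $T^*$ are at most countable and
\begin{equation}\label{eq:log}
\sum_k\Big(|u_k|^2\log\frac1{|u_k|}+|v_k|^2\log\frac1{|v_k|}\Big)<\infty .
\end{equation}
We have not been able to recheck its wording. Our example satisfies these hypotheses, so the statement cannot hold in this form. The reason is that \eqref{eq:log} makes the series for $D$ converge on almost every vertical and horizontal line, but does not make its zeroes there eigenvalues. If countability is assumed for the zeroes of $D$, the conclusion is correct by Theorem \ref{thm:zeroes}, even without \eqref{eq:log}.
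\end{rem}

We first construct the determinant. It is a series of simple fractions of the kind introduced by Wolff \cite{Wolff}, and we obtain it from an infinite product, following an idea of Beurling (see \cite[Chapter 4]{RS}). For $j\ge1$ put
\[
w_j=4^{-j},\qquad\kappa_j=\lceil\exp(16^j)\rceil,\qquad n_j=4^j\kappa_j,\qquad\eps_j=2e^{-\kappa_j/2},
\]
and
\[
\Lambda_j=\{e^{\pm w_j}\omega:\omega^{n_j}=1\},\qquad\Lambda=\bigcup_j\Lambda_j,\qquad R_j=\{z:|\log|z||<w_j/2\}.
\]
The accumulation points of $\Lambda$ are exactly the points of $\mt$, and $\Lambda\cap R_j=\bigcup_{i>j}\Lambda_i$. Below, $C$ denotes constants independent of $j$. The next lemma is proved in the appendix.

\begin{lemma}\label{lem:wolff}
There are nonzero numbers $c_\lambda$, $\lambda\in\Lambda$, with $\sum_\lambda|c_\lambda|^{1/2}<\infty$, such that the function
\[
D(z)=1+\sum_{\lambda\in\Lambda}\frac{c_\lambda}{\lambda-z}
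\]
has no zeroes in $\mc\setminus(\mt\cup\Lambda)$, and
\begin{equation}\label{eq:small}
\sum_{\lambda\in\Lambda\cap R_j}|c_\lambda|+\int_{R_j}|D|\,dA\le C\eps_j\qquad(j\ge1).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
The determinant depends only on the products $u_k\overline{v_k}$. We use the remaining freedom to destroy all eigenvectors by a covering argument; compare \cite{Klaja}.

\emph{Choice of $N$, $u$ and $v$.} For $m=1,2,\dots$ we make the following choices in turn.

First choose $j_m$, larger than $j_{m-1}$ if $m>1$, so that no point selected at an earlier step lies in $\Lambda_i$ for any $i\ge j_m$. Next choose a finite interval $I_m$ of positive integers, to the right of all earlier ones and not adjacent to them, such that
\begin{equation}\label{eq:Im}
\sum_{k\ge\min I_m}a_k^2\le\eps_{j_m},\qquad\sum_{k\in I_m}a_k\ge2\pi .
\end{equation}
Then cover $\mt$ by arcs of lengths at most $a_k$, $k\in I_m$. Finally select distinct points $\lambda_k\in\Lambda\cap R_{j_m}$, $k\in I_m$, with $\lambda_k$ at distance at most $a_k$ from the midpoint of the $k$-th arc. In this way,
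\begin{equation}\label{eq:cover}
\text{for every }z\in\mt\text{ there is }k\in I_m\text{ with }|\lambda_k-z|\le2a_k .
\end{equation}

Infinitely many indices remain unused, and so do infinitely many points of $\Lambda$, for instance those of the sets $\Lambda_{j_m}$. We match them in any way and obtain an enumeration $\Lambda=\{\lambda_k\}$. Put $c_k=c_{\lambda_k}$ and $d_k=|c_k|^{1/2}$. Choose $u_k,v_k$ with $u_k\overline{v_k}=c_k$ and
\[
\begin{array}{ll}
|u_k|=a_k+d_k&\text{if }k\in I_m\text{ with }m\text{ odd},\\
|v_k|=a_k+d_k&\text{if }k\in I_m\text{ with }m\text{ even},\\
|u_k|=|v_k|=d_k&\text{otherwise}.
\end{array}
\]
In the first two cases the other factor has modulus at most $d_k$. So (i) holds, $u,v\in\ell^2$, and the determinant of $T$ is the function $D$ of Lemma \ref{lem:wolff}. By \eqref{eq:cover},
\begin{equation}\label{eq:diverge}
\sum_k\frac{|u_k|^2}{|\lambda_k-z|^2}=\sum_k\frac{|v_k|^2}{|\lambda_k-z|^2}=\infty\qquad(z\in\mt).
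\end{equation}
The points selected before step $m$ lie outside $R_{j_m}$. Hence \eqref{eq:small} and \eqref{eq:Im} give
\begin{equation}\label{eq:mass}
\mu_u(R_{j_m})+\mu_v(R_{j_m})\le C\eps_{j_m}.
\end{equation}

\emph{Proof of (ii).} Let $(T-z)x=0$, that is, $(\lambda_k-z)x_k=-\langle x,v\rangle u_k$ for all $k$. If $\langle x,v\rangle=0$, then $x$ is a multiple of a single $e_k$, and $v_k\neq0$ forces $x=0$. Otherwise we may assume $\langle x,v\rangle=-1$. Then $z\notin\Lambda$ and $x_k=u_k/(\lambda_k-z)$. By \eqref{eq:diverge} we have $z\notin\mt$, and $\langle x,v\rangle=-1$ says that $D(z)=0$. This contradicts Lemma \ref{lem:wolff}. The same argument applies to $T^*$. The essential spectrum of $T$ is $\mt$. For $z\notin\mt$ the operator $T-z$ is Fredholm of index zero and injective. Hence $\sigma(T)=\mt$.

\emph{Proof of (iii).} Let $S=\{\zeta:\Re\zeta>0,\ |\Im\zeta|<\pi\}$. There is an entire function $Q$ such that $Q$ is bounded outside $S$ and $Q(\zeta)-\exp(e^\zeta)$ is bounded in $S$; see \cite[Part III, Problems 158--160]{PS}. On the disc $B_0=B(1,1/2)$ define
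\[
\phi_j(z)=\frac{Q\big(t_j(1-i\log z)\big)}{Q(t_j)},\qquad t_j=\frac{2\pi}{w_j},
\]
for large $j$. Then $\phi_j(1)=1$. The argument of $Q$ in the numerator has real part at most $2t_j$ and imaginary part $-t_j\log|z|$. Consequently, for large $j$,
\[
\sup_{B_0\setminus R_j}|\phi_j|\le\frac C{|Q(t_j)|}\to0,\qquad\sup_{B_0}|\phi_j|\le\exp(e^{2t_j}).
\]
Since $2t_j=4\pi\cdot4^j$ and $\kappa_j\ge\exp(16^j)$, we have $\eps_j\exp(2e^{2t_j})\to0$. The measure $\mu_u$ is finite and $D\in L^1(B_0)$. Splitting $B_0$ into $B_0\cap R_{j_m}$ and its complement, and using \eqref{eq:small} and \eqref{eq:mass}, we find
\[
\int_{B_0}|\phi_{j_m}|^2\,d\mu_u+\int_{B_0}|\phi_{j_m}D|\,dA\to0 .
\]
By \eqref{eq:negl} the sequence $(\phi_{j_m})$ is negligible, but it does not tend to zero at $z=1$. So $T$ does not have $(\beta)$, by Theorem \ref{thm:criterion}. The same estimate holds with $\mu_v$ in place of $\mu_u$. By Remark \ref{rem:adjoint}, the functions $\overline{\phi_{j_m}(\bar z)}$ then show that $T^*$ does not have $(\beta)$.
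\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:wolff}]
Note that $n_jw_j=\kappa_j$, and consider the rational functions
\[
b_j(z)=\frac{z^{n_j}+z^{-n_j}-2}{z^{n_j}+z^{-n_j}-2\cosh\kappa_j}
=1+\frac{2\cosh\kappa_j-2}{z^{n_j}+z^{-n_j}-2\cosh\kappa_j}.
\]
They equal $1$ at $0$ and at $\infty$, and their zeroes lie on $\mt$. The poles of $b_j$ are the $2n_j$ points of $\Lambda_j$. They are simple, with
\[
0<|\operatorname{Res}_\lambda b_j|=\frac{|\lambda|}{n_j}\,\frac{\cosh\kappa_j-1}{\sinh\kappa_j}\le\frac2{n_j}.
\]
With $s=|\log|z||$ we have $2\sinh(n_js)\le|z^{n_j}+z^{-n_j}|\le2\cosh(n_js)$. As $\kappa_j\ge e^{16}$, this gives
\begin{align}
|b_j(z)|&\le\frac{2\cosh(\kappa_j/2)+2}{2\cosh\kappa_j-2\cosh(\kappa_j/2)}\le\eps_j&&\text{if }s\le w_j/2,\label{eq:in}\\
|b_j(z)-1|&\le\frac{2\cosh\kappa_j-2}{2\sinh2\kappa_j-2\cosh\kappa_j}\le\eps_j&&\text{if }s\ge2w_j.\label{eq:out}
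\end{align}
Put $\eps_0=1$. We shall use that $\sum_{i\ge j}\eps_i\le2\eps_j$ for $j\ge0$ and $\prod_{i\ge1}(1+\eps_i)\le2$.

The product $D_J=b_1\cdots b_J$ has simple poles and $D_J(\infty)=1$. Therefore
\[
D_J(z)=1+\sum_{j\le J}\sum_{\lambda\in\Lambda_j}\frac{c_\lambda^{(J)}}{\lambda-z},\qquad
c_\lambda^{(J)}=-\operatorname{Res}_\lambda b_j\prod_{i\le J,\ i\ne j}b_i(\lambda)\quad(\lambda\in\Lambda_j).
\]
At $\lambda\in\Lambda_j$, estimate \eqref{eq:in} applies to the factors with $i<j$, and \eqref{eq:out} to those with $i>j$. Hence $c_\lambda=\lim_{J\to\infty}c_\lambda^{(J)}$ exists and is nonzero, and
\begin{equation}\label{eq:coef}
|c_\lambda^{(J)}|,\ |c_\lambda|\le\frac{4\eps_{j-1}}{n_j},\qquad
|c_\lambda-c_\lambda^{(J)}|\le4\eps_{J+1}|c_\lambda^{(J)}|\qquad(\lambda\in\Lambda_j,\ j\le J).
\end{equation}
It follows that
\[
\sum_{\lambda\in\Lambda}|c_\lambda|^{1/2}\le4\sum_{j\ge1}\sqrt{n_j\eps_{j-1}}<\infty,\qquad
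\sum_{\lambda\in\Lambda\cap R_j}|c_\lambda|\le8\sum_{i>j}\eps_{i-1}\le16\eps_j .
\]
The first series converges because $\log n_j=O(16^j)$, whereas $\eps_{j-1}\le2\exp(-\frac12\exp(16^{j-1}))$ for $j\ge2$.

A point $z\notin\mt\cup\Lambda$ has positive distance from $\Lambda$. By \eqref{eq:coef} and dominated convergence, $D(z)=\lim_JD_J(z)=\prod_jb_j(z)$. This product is nonzero, since no factor vanishes at $z$ and \eqref{eq:out} holds for all large $j$.

Finally, $|D_j|\le\eps_j$ on $R_j$ by \eqref{eq:in}. By \eqref{eq:coef}, $D-D_j$ is the Cauchy transform of a measure of total variation at most $64\eps_{j+1}+16\eps_j$. Since $R_j\subset B(0,2)$, estimate \eqref{eq:L1} gives $\int_{R_j}|D|\,dA\le C\eps_j$. This proves \eqref{eq:small}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ARS} A.~Aleman, S.~Richter and C.~Sundberg, \emph{Nontangential limits in $P^t(\mu)$-spaces and the index of invariant subspaces}, Ann. of Math. 169 (2009), 449--490.

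\bibitem{Brennan} J.~E.~Brennan, \emph{Thomson's theorem on mean square polynomial approximation}, St.~Petersburg Math. J. 17 (2006), 217--238.

\bibitem{Domar} Y.~Domar, \emph{On the existence of a largest subharmonic minorant of a given function}, Ark. Mat. 3 (1957), 429--440.

\bibitem{FX} Q.~Fang and J.~Xia, \emph{Invariant subspaces for certain finite-rank perturbations of diagonal operators}, J. Funct. Anal. 263 (2012), 1356--1377.

\bibitem{FJKP07} C.~Foias, I.~B.~Jung, E.~Ko and C.~Pearcy, \emph{On rank-one perturbations of normal operators}, J. Funct. Anal. 253 (2007), 628--646.

\bibitem{FJKP11} C.~Foias, I.~B.~Jung, E.~Ko and C.~Pearcy, \emph{Spectral decomposability of rank-one perturbations of normal operators}, J. Math. Anal. Appl. 375 (2011), 602--609.

\bibitem{GG22} E.~A.~Gallardo-Guti\'errez and F.~J.~Gonz\'alez-Do\~na, \emph{Finite rank perturbations of normal operators: spectral subspaces and Borel series}, J. Math. Pures Appl. 162 (2022), 23--75.

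\bibitem{GG23} E.~A.~Gallardo-Guti\'errez and F.~J.~Gonz\'alez-Do\~na, \emph{Finite rank perturbations of normal operators: spectral idempotents and decomposability}, J. Funct. Anal. 285 (2023).

\bibitem{GJWZ} K.~Guo, C.~Jiang, P.~Wang and Z.~Zhu, \emph{Invariant subspace problem for trace-class perturbations of subnormal operators}, arXiv:2611.28933.

\bibitem{Klaja} H.~Klaja, \emph{Rank one perturbations of diagonal operators without eigenvalues}, Integral Equations Operator Theory 83 (2015), 429--445.

\bibitem{LN} K.~B.~Laursen and M.~M.~Neumann, \emph{An Introduction to Local Spectral Theory}, Oxford University Press, 2000.

\bibitem{NTV} F.~Nazarov, S.~Treil and A.~Volberg, \emph{Weak type estimates and Cotlar inequalities for Calder\'on--Zygmund operators on nonhomogeneous spaces}, Int. Math. Res. Not. 1998, no.~9, 463--487.

\bibitem{PS} G.~P\'olya and G.~Szeg\H o, \emph{Problems and Theorems in Analysis I}, Springer, 1972.

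\bibitem{PY} M.~Putinar and D.~Yakubovich, \emph{Spectral dissection of finite rank perturbations of normal operators}, J. Operator Theory 85 (2021), 45--78.

\bibitem{RR} M.~Radjabalipour and H.~Radjavi, \emph{On decomposability of compact perturbations of normal operators}, Canad. J. Math. 27 (1975), 725--735.

\bibitem{RS} W.~T.~Ross and H.~S.~Shapiro, \emph{Generalized Analytic Continuation}, Amer. Math. Soc., 2002.

\bibitem{Simon} B.~Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., Amer. Math. Soc., 2005.

\bibitem{Stampfli} J.~G.~Stampfli, \emph{One-dimensional perturbations of operators}, Pacific J. Math. 115 (1984), 481--491.

\bibitem{Thomson} J.~E.~Thomson, \emph{Approximation in the mean by polynomials}, Ann. of Math. 133 (1991), 477--507.

\bibitem{Tolsa03} X.~Tolsa, \emph{Painlev\'e's problem and the semiadditivity of analytic capacity}, Acta Math. 190 (2003), 105--149.

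\bibitem{Tolsa14} X.~Tolsa, \emph{Analytic Capacity, the Cauchy Transform, and Non-homogeneous Calder\'on--Zygmund Theory}, Birkh\"auser, 2014.

\bibitem{Wolff} J.~Wolff, \emph{Sur les s\'eries $\sum A_k/(z-\alpha_k)$}, C. R. Acad. Sci. Paris 173 (1921), 1057--1058, 1327--1328.

\end{thebibliography}

\end{document}
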